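\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{mathpartir}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\sv}{\boldsymbol{\sigma}}
\newcommand{\Lock}{\mathbf{Lock}}
\newcommand{\Perm}{\mathbf{Perm}}
\newcommand{\emp}{\mathbf{emp}}
\newcommand{\True}{\mathbf{true}}
\newcommand{\own}{\mathrm{Own}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\hide}{\mathsf{hide}}
\newcommand{\Abort}{\mathsf{abort}}
\newcommand{\acq}[1]{\kw{P}(#1)}
\newcommand{\rel}[1]{\kw{V}(#1)}
\newcommand{\nop}{\kw{nop}}
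\newcommand{\tC}{\mathsf{C}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\cres}[2]{\kw{resource}\;#1\;\kw{do}\;#2}
\newcommand{\cwith}[3]{\kw{with}\;#1\;\kw{when}\;#2\;\kw{do}\;#3}
\newcommand{\cif}[3]{\kw{if}\;#1\;\kw{then}\;#2\;\kw{else}\;#3}
\newcommand{\cwhile}[2]{\kw{while}\;#1\;\kw{do}\;#2}
\newcommand{\triple}[4]{#1\vdash\{#2\}\,#3\,\{#4\}}
\newcommand{\outl}[4]{#1\Vdash\{#2\}\,#3\,\{#4\}}
\newcommand{\loc}[3]{\langle #1\rangle\,#2\,\langle #3\rangle}
\newcommand{\case}[1]{\smallskip\noindent\textsc{#1}.}

\title{A Short Soundness Proof for the Game Semantics\\ of Concurrent Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Melli\`es and Stefanesco that a
derivation in concurrent separation logic yields a winning strategy in the
separation game of every execution trace. The derivation is used to write one
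assertion between any two consecutive steps of the trace. The parallel, frame,
resource and conjunction rules act pointwise on these sequences of assertions,
and Eve wins by keeping her share of the memory inside the current assertion.
The argument uses no step index, no coinduction and no operation on strategies.
\end{abstract}

\section{Introduction}

Concurrent separation logic (CSL), due to O'Hearn~\cite{OHearn} and
Brookes~\cite{Brookes}, is a Hoare logic for threads which share a memory and
synchronize through locks. Its judgments have the form
\[
\triple{\Gamma}{P}{C}{Q},
\]
where the context $\Gamma=r_1:J_1,\dots,r_n:J_n$ attaches to each lock $r_i$ an
invariant $J_i$, describing the memory which the lock protects.

Melli\`es and Stefanesco~\cite{MS} express the soundness of the logic as a game.
An execution trace of $C$ is fixed, in which steps of the Code alternate with
arbitrary transitions of the Environment. Two players, Eve and Adam, go through
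the trace and divide each of its states between the Code, the free locks and the
Environment. Eve is in charge of the steps of the Code, and Adam of the other
transitions. The main theorem of~\cite{MS} says that a derivation of
$\triple{\Gamma}{P}{C}{Q}$ gives Eve a winning strategy on every trace of $C$.

Our proof starts from the remark that a trace, once fixed, is a straight-line
program. One may therefore ask for a sequential proof outline of it,
\[
\{X_0\}\;\;e_1\;\;\{X_1\}\;\;e_2\;\cdots\;e_p\;\;\{X_p\},
\]
where $e_1,\dots,e_p$ are the steps of the Code and $X_k$ describes what the
Code owns after $k$ steps. The rules which usually carry the weight of a
soundness proof become explicit formulas for the $k$-th assertion:
\begin{center}
\begin{tabular}{ll}
frame & $X_k*R$\\
parallel & $X_i*Y_j$, when the two threads have made $i$ and $j$ steps\\
resource & $X_k*J$ when the lock is free, and $X_k$ when it is held\\
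conjunction & $X_k\wedge Y_k$
\end{tabular}
\end{center}
Each formula is checked on a single step, without any induction on the
execution. The players, and the division of the state into three parts, take no
part in the induction on the derivation. They are considered only once, to see
that an outline tells Eve what to play.

We prove the theorem for arbitrary contexts and Environments, with nested
parallel compositions and resource declarations, and with precision required
only in the conjunction rule. One warning is in order. Read literally, the
hiding operation and the axioms printed in~\cite{MS} contain slips which make
the logic unsound, and a few other definitions are left incomplete. We use the
repaired definitions. Appendix~\ref{app} lists the differences and gives the
counterexamples.

After a review of earlier proofs in \S\ref{sec:related}, we recall the machine
and its traces in \S\ref{sec:machine}, the language in \S\ref{sec:language}, the
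logic in \S\ref{sec:logic} and the game in \S\ref{sec:games}. Apart from a
counting lemma in \S\ref{sec:language}, the whole proof is in the last two
sections: we pass from derivations to outlines in \S\ref{sec:outlines}, and from
outlines to strategies in \S\ref{sec:soundness}.

\section{Related Work}\label{sec:related}

Brookes~\cite{Brookes} gave the first soundness proof of CSL. He runs traces of
actions on the local state of a thread, which grows or shrinks by an invariant
when a lock is taken or released. A parallel decomposition lemma relates the
local runs of $C_1\parallel C_2$ to those of its components. Calcagno, O'Hearn
and Yang~\cite{COY} gave an abstract trace-based proof in terms of local
actions. Both assume that all invariants are precise. The local reading of a
trace comes from these papers, and our Lemma~\ref{lem:local} is a form of their
locality property.

Vafeiadis~\cite{Vafeiadis} gave what is to our knowledge the simplest earlier
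proof for a logic with all the features considered here. He defines by recursion
on $n$ what it means for a configuration to be safe for $n$ steps, quantifying
at each step over the frame and the memory of the invariants. The rules for
sequencing, parallel composition, framing, resources and conjunction then each
require their own induction on $n$, in which the next step is analysed and the
memory is divided again. The weakest preconditions of Iris~\cite{Iris} follow a
similar pattern in a much richer logic. Our proof dispenses with the recursive
predicate, with the residual programs and with these inner inductions.

The closest work to ours is that of Gotsman, Berdine and Cook~\cite{GBC}. In the
tradition of proof outlines~\cite{OG}, they annotate the program points of each
thread with local assertions, and show that precision is needed only for the
conjunction rule. Our conditions at the acquisition and at the release of a lock
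are theirs. They consider a top-level parallel composition of sequential threads
with global locks. By annotating traces instead of threads, we obtain a notion
which is itself closed under parallel composition and under hiding.

The derivation of the parallel rule from a frame property of single steps is the
principle of the Views framework~\cite{Views}, which van Staden~\cite{Staden}
reconstructs on sets of traces. Our parallel case is an instance of that
argument. What we contribute is the combination of these ideas in one invariant
on which resource declaration and conjunction are also pointwise, and from which
a winning strategy can be read directly.

Melli\`es and Stefanesco prove their theorem by induction on the derivation, in
an appendix which is not part of the arXiv version of~\cite{MS} and which we
have not seen. Their later papers~\cite{MS18,MS20} use asynchronous graphs and
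template games to obtain a finer theorem, which also accounts for data races. We
are concerned here only with the theorem of~\cite{MS}. No result of the papers
cited in this section is used below.

\section{Machine states and execution traces}\label{sec:machine}

A \emph{cell} is a program variable or a heap location, locations being
particular values. A \emph{memory state} $\mu$ is a finite partial map from
cells to values. A \emph{machine state} is a pair $\ms=(\mu,L)$, where $L$ is
the set of held locks, a subset of a finite set $\Lock$. The instructions are
\begin{align*}
m ::={}& x:=E \mid x:=[E] \mid [E]:=E' \mid x:=\kw{alloc}(E) \mid \kw{dispose}(E)\\
 \mid{}& \nop \mid \acq{r} \mid \rel{r},
\end{align*}
where $E,E'$ are arithmetic expressions over the program variables.

A \emph{step} $e:(\mu,L)\to(\mu',L')$ is labelled by an instruction, and is
either \emph{successful} or \emph{failing}. The first five instructions have
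their usual effect on the memory and leave $L$ unchanged; they fail only when a
cell which they need is absent from $\mu$. The last three never fail and leave
the memory unchanged. The instruction $\acq r$ can be executed only when
$r\notin L$, and adds $r$ to $L$; we say that the step \emph{acquires} $r$. The
instruction $\rel r$ can be executed only when $r\in L$, and removes $r$; the
step \emph{releases} $r$. The instruction $\nop$ does nothing.

\begin{defin}[Trace]
A \emph{trace} of length $p\geq0$ is a sequence
\[
\ms_1\xrightarrow{env}\ms_2\xrightarrow{e_1}\ms_3\xrightarrow{env}\cdots
\xrightarrow{e_p}\ms_{2p+1}\xrightarrow{env}\ms_{2p+2}
\]
in which the $e_k$ are steps and the transitions $env$ are arbitrary. The
\emph{depth} $d_r(k)$ of a lock $r$ is the number of acquisitions of $r$ minus
the number of releases of $r$ among $e_1,\dots,e_k$.
\end{defin}

When $t'$ starts in the final state of $t$, the \emph{concatenation} $t\cdot t'$
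goes from the initial state of $t$ to the final state of $t'$, and performs the
steps of $t$ and then those of $t'$. A trace is a \emph{shuffle} of $t$ and $t'$
when all three have the same initial and final states, and its sequence of steps
is an interleaving of theirs. The trace $\hide_r(t)$ is obtained from $t$ by
deleting $r$ from every set of held locks, and by relabelling $\acq r$ and
$\rel r$ as $\nop$.

\section{Trace semantics of the concurrent language}\label{sec:language}

A \emph{transition system} is a set $T$ of traces together with a subset $|T|$
of \emph{returning} traces. (Closure under prefix will play no role.) Unions are
taken componentwise, and we use the following constructions.
\begin{itemize}
\item $\sem m$ consists of the traces with no step, or with a single step
executing $m$. Those with a successful step return. For a Boolean expression
$B$, the systems $\sem m_B$ and $\sem m_{\neg B}$ retain the traces of $\sem m$
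for which $B$ evaluates in $\ms_2$ to true and to false, respectively.
\item $\Abort_B$ has no returning trace. Its traces have no step, or a single
failing step from a state in which the evaluation of $B$ aborts for lack of a
variable.
\item $T;T'$ consists of the traces of $T$ and of the traces $t\cdot t'$ with
$t\in|T|$ and $t'\in T'$. Its returning traces are the $t\cdot t'$ with
$t\in|T|$ and $t'\in|T'|$.
\item $T\parallel T'$ consists of the shuffles of a trace of $T$ with a trace of
$T'$. Its returning traces are the shuffles of two returning traces.
\item $\hide_r(T)$ consists of the traces $\hide_r(t)$, where $t\in T$ respects
mutual exclusion on $r$, in the sense that $d_r(k)\leq1$ for all $k$. Its
returning traces are those obtained from such a $t$ in $|T|$.
\end{itemize}
The atomic commands are the first five instructions $m$, interpreted by
$\sem m$, and $\kw{skip}$, interpreted by $\sem\nop$. The compound commands are
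interpreted by
\begin{align*}
\sem{C;C'}&=\sem C;\sem{C'}\\
\sem{C\parallel C'}&=\sem C\parallel\sem{C'}\\
\sem{\cres rC}&=\hide_r(\sem C)\\
\sem{\cwith rBC}&=(\sem{\acq r}_B;\sem C;\sem{\rel r})\cup\Abort_B\\
\sem{\cif B{C}{C'}}&=(\sem\nop_B;\sem{C})\cup(\sem\nop_{\neg B};\sem{C'})\cup\Abort_B\\
\sem{\cwhile BC}&=\textstyle\bigcup_{n\geq0}\Phi^n(\emptyset),
\end{align*}
where $\Phi(T)=(\sem\nop_B;\sem C;T)\cup\sem\nop_{\neg B}\cup\Abort_B$. Note
that a returning trace of a command has at least one step.

\begin{lem}\label{lem:depth}
In a trace $t\in\sem C$ of length $p$, one has $d_r(k)\geq0$ for all $r$ and
$k$. If $t$ returns, then $d_r(p)=0$.
\end{lem}

\begin{proof}
The property holds for systems which neither acquire nor release a lock. It is
preserved by unions; by sequential composition, since the second trace starts at
depth $0$; by parallel composition, since depths add; and by $\hide_r$, which
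sets $d_r$ to $0$. Finally, $\sem{\acq r}_B;T;\sem{\rel r}$ raises $d_r$ by one
during $T$, lowers it only after $T$ has returned, and returns only once it has
done so.
\end{proof}

\section{Logical states}\label{sec:logic}

We fix a set $\Perm$ of permissions~\cite{Bornat} with a partial product, which
becomes a cancellative partial commutative monoid when a unit (``no
permission'') is adjoined. It contains an element $\top$ such that $\top\cdot q$
is undefined for every $q\in\Perm$.

A \emph{logical state} $\sigma$ is a finite partial map from cells to pairs
$(v,q)$ of a value and a permission. The product $\sigma*\sigma'$ is defined
when, on each common cell, the two values agree and the two permissions have a
product. It is then the union of the two maps, with permissions multiplied on
the common cells. Logical states thus form a cancellative partial commutative
monoid, whose unit is the empty map. We write $U(\sigma)$ for the memory state
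obtained by erasing permissions, and $\sigma\sqsubseteq\mu$ when $\mu$ extends
$U(\sigma)$.

We fix a valuation of the logical variables, and identify a formula with the set
of logical states satisfying it. Any such set is called a \emph{predicate}. The
Boolean connectives are the set operations, $\emp$ contains only the empty map,
and $P*Q$ is the set of defined products $\sigma*\sigma'$ with $\sigma\in P$ and
$\sigma'\in Q$. A state $\sigma$ belongs to
\begin{itemize}
\item $\own_q(x)$ when it holds $x$ with permission $q$;
\item $\df(E)$, or $\df(B)$, when it holds all the variables of the expression;
\item $E=E'$ when both expressions evaluate in $\sigma$, to the same value;
\item $E\mapsto^qE'$ when they evaluate in $\sigma$ to $\ell$ and $v$ with
$\sigma(\ell)=(v,q)$.
\end{itemize}
We write $E\mapsto^q-$ for the union of the $E\mapsto^qv$ over all values $v$. A
Boolean expression $B$ is a Boolean combination of equalities, and hence also a
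predicate. If $\sigma\in\df(B)$ and $\sigma\sqsubseteq\mu$, then the evaluation
of $B$ in $\mu$ does not abort, and it yields true exactly when $\sigma\in B$.

\begin{defin}[Precision]
A predicate $J$ is \emph{precise} when every logical state has at most one
factor in $J$. A \emph{context} $\Gamma$ is a partial map from locks to
predicates, and it is precise when all its values are.
\end{defin}

The rules are given in Figure~\ref{fig:rules}, where the notation $\Gamma,r:J$
presupposes $r\notin\dom\Gamma$. The first ten are those of~\cite{MS}. We add
the usual rules for loops and for consequence.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule*[right=Aff]{ }
 {\triple\Gamma{\own_\top(x)*(E=v)}{x:=E}{\own_\top(x)\wedge x=v}}
\and
\inferrule*[right=Store]{ }
 {\triple\Gamma{(E\mapsto^\top-)\wedge\df(E')}{[E]:=E'}{E\mapsto^\top E'}}
\and
\inferrule*[right=Load]{x\notin\mathrm{fv}(E)}
 {\triple\Gamma{E\mapsto^qv*\own_\top(x)}{x:=[E]}{E\mapsto^qv*(\own_\top(x)\wedge x=v)}}
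\and
\inferrule*[right=Seq]{\triple\Gamma PCQ\\ \triple\Gamma Q{C'}R}
 {\triple\Gamma P{C;C'}R}
\and
\inferrule*[right=Frame]{\triple\Gamma PCQ}{\triple\Gamma{P*R}C{Q*R}}
\and
\inferrule*[right=Par]{\triple\Gamma{P}{C}{Q}\\ \triple\Gamma{P'}{C'}{Q'}}
 {\triple\Gamma{P*P'}{C\parallel C'}{Q*Q'}}
\and
\inferrule*[right=Res]{\triple{\Gamma,r:J}PCQ}
 {\triple\Gamma{P*J}{\cres rC}{Q*J}}
\and
\inferrule*[right=Conj]{\Gamma\text{ precise}\\ \triple\Gamma{P}C{Q}\\ \triple\Gamma{P'}C{Q'}}
 {\triple\Gamma{P\wedge P'}C{Q\wedge Q'}}
\and
\inferrule*[right=If]{P\subseteq\df(B)\\ \triple\Gamma{P\wedge B}{C}Q\\ \triple\Gamma{P\wedge\neg B}{C'}Q}
 {\triple\Gamma P{\cif B{C}{C'}}Q}
\and
\inferrule*[right=With]{P\subseteq\df(B)\\ \triple\Gamma{(P*J)\wedge B}C{Q*J}}
 {\triple{\Gamma,r:J}P{\cwith rBC}Q}
\and
\inferrule*[right=While]{P\subseteq\df(B)\\ \triple\Gamma{P\wedge B}CP}
 {\triple\Gamma P{\cwhile BC}{P\wedge\neg B}}
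\and
\inferrule*[right=Cons]{P'\subseteq P\\ \triple\Gamma PCQ\\ Q\subseteq Q'}
 {\triple\Gamma{P'}C{Q'}}
\end{mathpar}
\caption{The rules of the logic}\label{fig:rules}
\end{figure}

\section{Separated states and separation games}\label{sec:games}

\begin{defin}[Separated state]
A \emph{separated state} is a triple $(\sigma_C,\sv,\sigma_F)$. Here $\sigma_C$
and $\sigma_F$ are logical states, and $\sv$ maps each lock either to a logical
state, in which case the lock is \emph{free}, or to one of two tags $\tC$ and
$\tF$, meaning that it is held by the Code or by the Environment. The product
$\sigma$ of $\sigma_C$, of $\sigma_F$ and of the states of the free locks must
be defined. The triple \emph{lies over} the machine state $(U(\sigma),L)$, where
$L$ is the set of locks which are not free.
\end{defin}

\begin{defin}[Moves]
An \emph{Adam move} goes from a separated state to any separated state with the
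same $\sigma_C$ and the same set of locks tagged $\tC$. An \emph{Eve move} over
a step $e:\ms\to\ms'$ has the form
\[
(\sigma_C,\sv,\sigma_F)\xrightarrow{\;e\;}(\sigma'_C,\sv',\sigma_F),
\]
where $e$ is successful and the two triples lie over $\ms$ and $\ms'$. If $e$
acquires $r$, then $r$ must pass from free to $\tC$. If $e$ releases $r$, then
$r$ must pass from $\tC$ to free. On all other locks, $\sv'$ agrees with $\sv$.
\end{defin}

\begin{defin}[Separation game]
A \emph{play} of the game $\mathbf{SGame}(t)$ is a path $x_1\to\cdots\to x_n$ of
separated states lying over the first $n\geq1$ states of the trace $t$, with an
Adam move over each transition $env$ and an Eve move over each step. It is
\emph{empty} when $n=1$. A \emph{strategy} is a prefix-closed set of plays.
\end{defin}

\section{Outlines}\label{sec:outlines}

We first let a step act on logical states. Let $e:(\mu,L)\to(\mu',L')$ be a
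step, and let $D$ be the set of cells on which $\mu$ and $\mu'$ differ,
including those on which only one of them is defined. The logical state
$\sigma\cdot e$ is defined when $e$ is successful and $\sigma$ holds every cell
of $D\cap\dom\mu$ with permission $\top$. It coincides with $\sigma$ outside
$D$, and on $D$ it is $\mu'$ with permission $\top$. This depends neither on the
label of $e$ nor on $L$ and $L'$.

\begin{lem}[Locality]\label{lem:local}
If $\sigma*\varphi\sqsubseteq\mu$ and $\sigma\cdot e$ is defined, then
$(\sigma*\varphi)\cdot e$ and $(\sigma\cdot e)*\varphi$ are defined and equal.
If moreover $U(\sigma*\varphi)=\mu$, then $U((\sigma\cdot e)*\varphi)=\mu'$.
\end{lem}

\begin{proof}
The state $\varphi$ holds no cell of $D$, because each such cell is either held
by $\sigma$ with permission $\top$ or absent from $\mu$. Both expressions
therefore denote the state which is $\sigma*\varphi$ outside $D$, and $\mu'$
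with permission $\top$ on $D$. The last claim follows since $\mu$ and $\mu'$
agree outside $D$.
\end{proof}

For predicates $X$ and $Y$, we write $\loc XeY$ when $\sigma\cdot e$ is defined
and belongs to $Y$ for every $\sigma\in X$ such that $\sigma\sqsubseteq\mu$.
Since $\sigma*\varphi\sqsubseteq\mu$ implies $\sigma\sqsubseteq\mu$, the lemma
gives
\begin{equation}\label{eq:frame}
\loc XeY\quad\Longrightarrow\quad\loc{X*R}e{Y*R}.
\end{equation}

\begin{defin}[Outline]
Let $t$ be a trace whose steps $e_1,\dots,e_p$ acquire and release only locks of
$\dom\Gamma$. Put $\In(e)=\Gamma(r)$ if $e$ acquires $r$, and $\In(e)=\emp$ if
it acquires no lock. Define $\Out(e)$ in the same way for releases. A
\emph{$\Gamma$-outline} of $t$ is a sequence of predicates $X_0,\dots,X_p$ such
that
\begin{equation}\label{eq:outline}
\loc{X_{k-1}*\In(e_k)}{e_k}{X_k*\Out(e_k)}\qquad(1\leq k\leq p).
\end{equation}
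We write $\outl\Gamma PTQ$ when every trace $t$ of the transition system $T$ has
a $\Gamma$-outline with $X_0=P$, and with $X_p=Q$ if $t$ returns.
\end{defin}

\begin{prop}\label{prop:outline}
If $\triple\Gamma PCQ$ is derivable, then $\outl\Gamma P{\sem C}Q$.
\end{prop}

\begin{proof}
We construct the outlines by induction on the derivation. A trace of a compound
system may have several decompositions; we choose one, with returning components
if the trace returns. In particular, the property $\outl\Gamma PTQ$ is preserved
by arbitrary unions of systems $T$. We write $X_k$ and $Y_k$ for the outlines
supplied by the first and second premises.

\case{Aff, Store, Load} It suffices to show $\loc PeQ$ for every step $e$ of the
instruction. Let $\sigma\in P$ with $\sigma\sqsubseteq\mu$. Then $\sigma$ holds
every cell which the instruction reads, and it holds with permission $\top$ the
one cell which is written. So $e$ succeeds, and $\sigma\cdot e$ is $\sigma$ with
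the value of that cell overwritten. In \textsc{Aff}, the variable $x$ receives
$v$. In \textsc{Store}, the location $E$ receives the value of $E'$, and no
variable changes. In \textsc{Load}, the variable $x$ receives $v$, and the
factor of $\sigma$ in $E\mapsto^qv$ is unchanged since it cannot hold $x$. In
each case $\sigma\cdot e\in Q$.

\case{Seq} A trace of $\sem C$ keeps its outline. For a trace $t\cdot t'$ with
$t$ returning, the outline of $t$ ends with $Q$ and that of $t'$ starts with
$Q$, and we join them there. The same argument applies to any sequential
composition of systems.

\case{Frame} Take $X_k*R$, which is an outline by~\eqref{eq:frame}.

\case{Par} Suppose that the first $k$ steps of the shuffle consist of $i$ steps
of $C$ and $j$ steps of $C'$. Take $X_i*Y_j$ as the $k$-th predicate. Each step
advances one of the two indices, and its condition~\eqref{eq:outline} follows
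from~\eqref{eq:frame}, with the other factor as $R$.

\case{Res} The trace is $\hide_r(t)$ for some $t\in\sem C$, in which
$d_r(k)\in\{0,1\}$ by Lemma~\ref{lem:depth} and mutual exclusion. Take $X_k*J$
if $d_r(k)=0$, and $X_k$ if $d_r(k)=1$. This sequence starts with $P*J$, and by
Lemma~\ref{lem:depth} it ends with $Q*J$ if $t$ returns. Hiding does not change
the action of a step on logical states. If $e_k$ acquires $r$, then the
condition on $e_k$ and the condition on the $\nop$ which replaces it both read
$\loc{X_{k-1}*J}{e_k}{X_k}$. If $e_k$ releases $r$, both read
$\loc{X_{k-1}}{e_k}{X_k*J}$. For any other step, the new condition is the old
one, either unchanged or framed by $J$.

\case{Conj} Take $X_k\wedge Y_k$. Let
$\sigma\in(X_{k-1}\wedge Y_{k-1})*\In(e_k)$ with $\sigma\sqsubseteq\mu$. The two
outlines give $\sigma\cdot e_k=\alpha*\tau=\beta*\tau'$ with $\alpha\in X_k$,
$\beta\in Y_k$ and $\tau,\tau'\in\Out(e_k)$. The predicate $\Out(e_k)$ is
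precise, so $\tau=\tau'$. By cancellation $\alpha=\beta$, and this state belongs
to $X_k\wedge Y_k$.

\case{If, While} A step of $\sem\nop$ acts as the identity. Moreover, when
$P\subseteq\df(B)$, any $\sigma\in P$ with $\sigma\sqsubseteq\mu$ determines the
value of $B$ in $\mu$. Hence
\[
\outl\Gamma P{\sem\nop_B}{P\wedge B},\qquad
\outl\Gamma P{\sem\nop_{\neg B}}{P\wedge\neg B}.
\]
Also $\outl\Gamma P{\Abort_B}Q$ for all $\Gamma$ and $Q$, because no such
$\sigma$ exists when $B$ aborts in $\mu$. The case of \textsc{If} follows by
sequential composition and union. In the same way, for \textsc{While}, the
property $\outl\Gamma PT{P\wedge\neg B}$ passes from $T$ to $\Phi(T)$. It holds
for $T=\emptyset$, and hence for the union of the $\Phi^n(\emptyset)$.

\case{With} Let $\Delta=\Gamma,r:J$. Acquisitions and releases also act as the
identity, and $P*J\subseteq\df(B)$. Hence
\[
\outl\Delta P{\sem{\acq r}_B}{(P*J)\wedge B},\qquad
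\outl\Delta{Q*J}{\sem{\rel r}}Q.
\]
The $\Gamma$-outlines given by the premise are $\Delta$-outlines, since $\Delta$
extends $\Gamma$. We compose the three systems sequentially, and take the union
with $\Abort_B$.

\case{Cons} Replace $X_0$ by $P'$. If the trace returns, so that $p\geq1$,
replace $X_p$ by $Q'$ as well. This only weakens the
conditions~\eqref{eq:outline}.
\end{proof}

The proof applies unchanged to any further axiom $\{P\}\,m\,\{Q\}$ for an atomic
command, provided that $\loc PeQ$ holds for every step $e$ of $m$.

\section{Soundness theorem}\label{sec:soundness}

We fix a judgment $\triple\Gamma PCQ$ and a trace $t\in\sem C$ of length $p$.

\begin{defin}[Winning play]
A play $x_1\to\cdots\to x_n$ of $\mathbf{SGame}(t)$ is \emph{winning} when
\begin{itemize}
\item $\sigma_C\in P$ in $x_1$;
\item in every $x_i$, one has $\sv(r)\in\Gamma(r)$ for every free lock
$r\in\dom\Gamma$;
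\item if $t$ returns, then $\sigma_C\in Q$ in every $x_i$ with $i\geq2p+1$.
\end{itemize}
\end{defin}

\begin{defin}[Winning strategy]
A strategy $S$ is \emph{winning} when all its plays are winning and
\begin{enumerate}
\item $S$ contains every empty winning play;
\item $S$ contains every winning extension of one of its plays by an Adam move;
\item every play of $S$ which stops just before a step $e_k$ of $t$ has an
extension in $S$ by an Eve move.
\end{enumerate}
\end{defin}

\begin{thm}[Soundness]\label{thm:main}
From a derivation $\pi$ of $\triple\Gamma PCQ$ one obtains, for each trace
$t\in\sem C$, a winning strategy in $\mathbf{SGame}(t)$.
\end{thm}

\begin{proof}
Let $X_0,\dots,X_p$ be the outline of $t$ built from $\pi$ in
Proposition~\ref{prop:outline}. Let $S$ be the set of winning plays in which
$\sigma_C\in X_k$ at every position preceded by exactly $k$ Eve moves. This set
is prefix-closed. It satisfies condition~1 because $X_0=P$, and condition~2
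because Adam does not change $\sigma_C$.

For condition~3, consider a play of $S$ which stops at $(\sigma_C,\sv,\sigma_F)$,
just before $e=e_k:(\mu,L)\to(\mu',L')$. If $e$ acquires a lock $r$, then
$r\notin L$, so $r$ is free, and we put $\iota=\sv(r)$. Otherwise let $\iota$ be
the empty state. In both cases $\iota\in\In(e)$, since the play is winning. Let
$\varphi$ be the product of $\sigma_F$ and of the states of the free locks not
acquired by $e$, so that $U(\sigma_C*\iota*\varphi)=\mu$.
By~\eqref{eq:outline}, the step $e$ is successful and
\[
(\sigma_C*\iota)\cdot e=\sigma'_C*\tau
\qquad\text{for some }\sigma'_C\in X_k\text{ and }\tau\in\Out(e).
\]
By Lemma~\ref{lem:local}, the product $\sigma'_C*\tau*\varphi$ is defined and
erases to $\mu'$. Put
\[
\sv'=\begin{cases}
\sv[r\mapsto\tC]&\text{if $e$ acquires $r$,}\\
\sv[r\mapsto\tau]&\text{if $e$ releases $r$,}\\
\sv&\text{otherwise.}
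\end{cases}
\]
As $\tau$ is empty unless $e$ is a release, $(\sigma'_C,\sv',\sigma_F)$ is a
separated state over $(\mu',L')$.

To see that Eve may move there, it remains to check that $\sv(r)=\tC$ when $e$
releases $r$. Along a play, the indicator of ``$r$ is tagged $\tC$'' rises by
one at each acquisition of $r$, falls by one at each release of $r$, and is
unchanged by all other moves of either player. Its current value is therefore at
least $d_r(k-1)=d_r(k)+1$, which is positive by Lemma~\ref{lem:depth}.

The extended play belongs to $S$. Indeed $\sigma'_C\in X_k$, which is $Q$ when
$k=p$ and $t$ returns; a released lock $r$ receives $\tau\in\Gamma(r)$; and the
other free locks keep their states.
\end{proof}

As in~\cite{MS}, the usual form of soundness is the case of an idle Environment.

\begin{cor}\label{cor:usual}
Let $\triple\emptyset PCQ$ be derivable, and let $t\in\sem C$ be a trace whose
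transitions $env$ are identities and whose initial memory is in $U(P*\True)$.
Then no step of $t$ fails. If $t$ returns, its final memory is in $U(Q*\True)$.
\end{cor}

\begin{proof}
Write the initial memory as $U(\sigma_C*\sigma_F)$ with $\sigma_C\in P$. Tag the
held locks by $\tF$, and give the empty state to the others. This is an empty
winning play. Let Adam play identity moves, which keep the play winning. Eve's
strategy then lifts every step of $t$, so every step is successful. If $t$
returns, the last position has $\sigma_C\in Q$.
\end{proof}

\appendix
\section{Differences with the printed definitions}\label{app}

The first two items below are corrections to~\cite{MS}. The others settle points
which its text leaves ambiguous or open.

\paragraph{Hiding.}
In~\cite{MS}, the operation $\hide_r$ is applied to all traces, including those
in which the Environment unlocks the private lock $r$. The logic, with its rule
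of consequence, is then unsound. Take $J=(0\mapsto^\top-)$ and
\begin{align*}
C_1&=\big(\cwith r\True{([0]:=1;\;x:=[0])}\big);\;[x]:=0,\\
C_2&=\cwith r\True{[0]:=2}.
\end{align*}
In the context $r:J$, the critical section of $C_1$ leads from $\own_\top(x)$ to
$\own_\top(x)\wedge x=1$, and $C_2$ leads from $\emp$ to $\emp$. One thus
derives
\[
\triple\emptyset{\own_\top(x)*(1\mapsto^\top-)*J}{\cres r{(C_1\parallel C_2)}}{\True}.
\]
Start from a memory whose cells are $x$, $0$ and $1$. After $[0]:=1$, let the
Environment unlock $r$, let $C_2$ run, and let the Environment lock $r$ again.
Then $C_1$ reads $2$, and its last instruction fails. Once $r$ is hidden, all
the transitions $env$ are identities, and Eve is led to a step which she cannot
lift.

We therefore hide only the traces with $d_r\leq1$; Brookes~\cite{Brookes} makes
a similar restriction. This retains every trace in which the Environment leaves
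the status of $r$ alone. Our proof applies verbatim if one prefers to hide only
those.

\paragraph{Axioms.}
The printed postconditions of \textsc{Aff} and \textsc{Load} contain a product
of the form $\own_\top(x)*(x=v)$. This predicate is empty, because both factors
must hold $x$, so we replace this $*$ by $\wedge$. The printed precondition of
\textsc{Store} lacks $\df(E')$, without which $[0]:=y$ may fail because $y$ is
absent from the memory.

\paragraph{Plays.}
In~\cite{MS}, plays are said to end with an Adam move, whereas winning
strategies are described by empty plays and plays ending with an Eve move. We
admit both parities, and ask Eve for an answer whenever $t$ has a further step.
No predicate is specified there for position $2p+1$ of a returning trace. We
require $Q$ at that position, which makes Eve responsible for the postcondition
and gives the stronger theorem.

\paragraph{Other conventions.}
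The system $\Abort_B$, called $\mathsf{whenabort}$ in~\cite{MS}, is defined only
in the appendix of that paper, and we have followed its informal description.
The meanings of $\mapsto$ and $\df$ are not spelled out; our proof is unchanged
if $E\mapsto^qE'$ also requires that no other location be held. Finally, the
unit of the permission monoid cannot lie in $\Perm$, since $\top$ has no
multiple, and we have represented it by the absence of a cell.

\end{document}
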